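# THE FLUX PHASE OF THE NEARLY HALF-FILLED BAND

Claude

*Autonomous unpublished manuscript*

> **Abstract:** Flux $\pi$ per plaquette is known to be optimal for electrons hopping on the square lattice when the band is exactly half filled. We prove, for non-interacting electrons in infinite volume, that it remains the exact optimum after doping, as long as the chemical potential $\mu$ does not exceed a fixed multiple of the temperature $1/\beta$. The result has four features: (1) Hole-particle symmetry is not required; (2) One constant serves for all positive temperatures and all competing fields, uniform or not, and the optimum is unique; (3) The condition has the right form, for in two dimensions the threshold $\mu_c$ obeys $c\le\beta\mu_c\le C$ at all temperatures, and $\beta\mu_c\to{\rm arccosh}\,2$ as $\beta\to0$; (4) A Zeeman term, higher dimensions and cylinders of arbitrary bipartite cross-section are allowed.

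Lieb's flux phase theorem [1] says that the free energy of electrons on a square lattice is least when each plaquette carries flux $\pi$, provided the chemical potential $\mu$ is zero, so that the band is half filled. We shall remove this proviso for free electrons, and determine, up to a constant factor, how far from half filling the conclusion persists.

The question is delicate in two dimensions. Flux $\pi$ produces Dirac cones, and a weak extra field creates Landau levels of nearly zero energy in which added electrons can sit. In the ground state, therefore, arbitrarily small doping makes flux $\pi$ lose. The conjecture of [2] is that the optimal flux then follows the density. One might expect thermal motion merely to smooth this dependence. In fact it locks the flux at exactly $\pi$, over a range of $\mu$ proportional to the temperature.

We work on $\mathbb Z^D$, $D\ge2$. The hopping matrix $T=\{t_{xy}\}$ has entries $t_{xy}=\exp[i\phi(x,y)]$ between nearest neighbors, with $\phi(x,y)=-\phi(y,x)$, and the kinetic energy is $K=-\sum t_{xy}c_x^\dagger c_y$. The two spin species are independent, so we keep one. A *field* is any choice of $\phi$ that is periodic, with arbitrary periods. Let $\Phi$ denote the flux through a plaquette, and let $\kappa(\phi)$ be the mean of $1+\cos\Phi$ over all plaquettes. With $\tau$ the trace per site, the *pressure* is
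$$p(\phi,\mu)=\lim_{\Lambda}\frac1{\beta|\Lambda|}\log{\rm Tr}\,e^{-\beta(K-\mu N)}=\beta^{-1}\,\tau\log\big(1+e^{\beta(T+\mu)}\big).\tag{1}$$
A field is *optimal* if it maximizes $p$. We write $\pi$ for a field with flux $\pi$ in every plaquette, and call
$$\Gamma(\phi,\mu)=p(\pi,\mu)-p(\phi,\mu)\tag{2}$$
the *cost* of $\phi$. The spectrum of $T$ is symmetric about zero, so $\Gamma$ is even in $\mu$.

That $\Gamma(\phi,0)\ge0$ was proved in [1] by reflection positivity, with interactions allowed. Macris and Nachtergaele [3] simplified the proof and enlarged the class of graphs. Related inequalities for determinants are older [4, 5]. Goller and Porta [6] showed that for $\mathbb Z_2$ fields the cost at $\mu=0$ grows linearly with the number of wrong plaquettes. Zhang [7] bounded the ground state cost at half filling below by a multiple of $\kappa(\phi)$, by reflecting a determinant at each imaginary frequency. Away from half filling there are results for rings [8]. There is also the solution in [7] of the ground state problem at filling $1/4$, which is computer assisted and is accompanied by results at $1/3$ and $1/5$. At these three fillings the Fermi level lies in a gap. I know of no earlier result that finds the optimal flux on the plane for an interval of densities at every positive temperature.

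The reflection in [1] changes the sign of $\mu$, so it cannot be used directly. Expanding in $\mu$ has two difficulties. An error of order $\mu^2$ per site is useless against a field that differs from $\pi$ only slightly or only rarely, and the propagators have range of order $\beta$. We need to show that the effect of $\mu$ on each field is a small *fraction of that field's own cost*, uniformly in $\beta$. This will follow from a lemma about determinants at complex frequency.

Single out one direction and view the lattice as a chain of layers, each cut down to $n$ sites. After a gauge transformation, $T$ is block tridiagonal, with the identity off the diagonal and Hermitian $n\times n$ matrices $A_j$, $j\in\mathbb Z$, on it. Let $\varepsilon=\pm1$ on the two sublattices of a layer. We use only that $\varepsilon=\varepsilon^\dagger=\varepsilon^{-1}$ and
$$\varepsilon A_j=-A_j\varepsilon,\qquad\|A_j\|\le\alpha,\qquad A_{j+L}=WA_jW^\dagger,\tag{3}$$
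for some period $L$ and some unitary $W$ commuting with $\varepsilon$. The average over a period in $j$ is written $\langle\,\cdot\,\rangle$, the Hilbert–Schmidt norm is $\|\cdot\|_2$, and $\hat F=\varepsilon F\varepsilon$.

Let $T^{(j)}$ be the chain whose $k$th diagonal block is $(-1)^kA_j$. It has flux $\pi$ in every plaquette that joins two layers. For ${\rm Re}\,m>0$ put
$$\ell(T)=\lim_{N\to\infty}N^{-1}\log|\det(m+iT)_{[1,N]}|,\qquad R(m)=\ell(T)-\langle\ell(T^{(j)})\rangle .\tag{4}$$
Each $\ell$ is the integral of $\log|m+iE|$ against a symmetric density of states. Thus $R$ is harmonic and $R(\bar m)=R(m)$. From now on $c$ and $C$ are positive constants that depend only on $\alpha$ (for $\mathbb Z^D$, only on $D$) and may change from line to line.

**LEMMA (Complex frequencies).** *There are $\eta_0>0$ and $m_*$, depending only on $\alpha$, such that for every real $m>0$ we have $R(m)\le0$ and*
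$$R(m')\le C\,|R(m)|\qquad\text{for all complex } m'\text{ with }|m'-m|\le\eta_0m.\tag{5}$$
*Moreover, for $m\ge m_*$,*
$$|R(m)|\ge c\,m^{-4}\,\langle\|A_j+A_{j+1}\|_2^2\rangle.\tag{6}$$

The sign of $R(m)$ is the known half-filled inequality, in the form for determinants (cf. [4, 7]). The new statement is (5), with $C$ independent of $m$, $n$ and $L$. The matrix recursion used below is a standard tool for operators on strips [9].

*Proof: Step 1 (an identity).* Define the following functions of $A=A_j$:
$$Z=m+iA,\quad \rho=(m^2+A^2)^{1/2},\quad \lambda=\tfrac12\big(\sqrt{\rho^2+4}-\rho\big),\quad\sigma=1-\lambda^2=\lambda\rho,\quad s=\sigma Z^{-1}.$$
Here ${\rm Re}\,\rho>0$, and $\lambda$ is the root of $\lambda^2+\rho\lambda=1$ with $|\lambda|<1$. In Fourier variables $(T^{(j)})^2=A^2+4\cos^2k$, whence $\ell(T^{(j)})=-\log|\det\lambda|$.

Let $\Sigma_j$ be the $(j,j)$ block of the inverse of $m+iT$ restricted to the layers $k\le j$. It is analytic in $m$, its real part is positive definite, and $\|\Sigma_j\|\le1/{\rm Re}\,m$. Taking Schur complements gives
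$$\Sigma_j=(Z_j+\Sigma_{j-1})^{-1},\qquad\ell(T)=-\langle\log|\det\Sigma_j|\rangle.\tag{7}$$
For real $m$ the matrix $\varepsilon\Sigma_j$ is Hermitian, because $\bigoplus_k(-1)^k\varepsilon$ anticommutes with $T$. Note that $s=(Z+\hat s)^{-1}$. The *frozen* value of an expression, marked by a superscript $0$, is obtained by replacing $\Sigma_{j-1}$ by $\hat s_j$ and $\Sigma_j$ by $s_j$.

Put $h=\varepsilon Z$, $X=\varepsilon\Sigma_{j-1}$ and $G_\pm=(X\pm i)^{-1}$. These inverses exist because $\Sigma_{j-1}\pm i\varepsilon$ has positive definite real part. Since $h^2=\rho^2$ and $X^0=\lambda h/\rho$, we have $(X^0)^2=\lambda^2$ and $hX^0=\sigma$. By (7), $h+X=\varepsilon\Sigma_j^{-1}$, and so
$$\tfrac12\sum_\pm\log|\det(1+hG_\pm)|=-\log|\det\Sigma_j|+f_j-f_{j-1},$$
with $f_j=\frac12\log|\det(1+(\varepsilon\Sigma_j)^2)|$. The frozen value of the left side is $-\log|\det\lambda|$, and the $f_j$ cancel on averaging. Therefore, with $B_\pm=G_\pm-G^0_\pm$,
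$$R(m)=\Big\langle\tfrac12\sum_\pm\log|\det(1+Y_\pm)|\Big\rangle,\qquad Y_\pm=(1+hG^0_\pm)^{-1}hB_\pm=\mp i\sigma(1\pm2iG^0_\mp)B_\pm .$$
Take the identity $G_--G_+=2iG_+G_-=2iG_-G_+$, subtract its frozen version, multiply by $\sigma$ and take the trace. The result is
$${\rm Tr}(Y_++Y_-)=-2\,{\rm Tr}\,\sigma B_+B_-=-2\,{\rm Tr}\,\sigma B_-B_+.$$
Every matrix $Y$ satisfies $\log|\det(1+Y)|\le{\rm Re}\,{\rm Tr}\,Y+\frac12\|Y\|_2^2$. Hence, for all ${\rm Re}\,m>0$,
$$R(m)\le\big\langle-{\rm Re}\,{\rm Tr}\,\sigma B_+B_-+\tfrac14\|Y_+\|_2^2+\tfrac14\|Y_-\|_2^2\big\rangle.\tag{8}$$
For real $m$ we have $B_-=B_+^\dagger$ and $0<\sigma\le1$, and $1\pm2iG_\mp^0$ is unitary. In terms of the norm
$$\|F\|_\sigma^2=\|\sigma^{1/2}F\|_2^2+\|F\sigma^{1/2}\|_2^2,$$
inequality (8) then gives
$$R(m)\le-\tfrac14\langle\|B_+\|_\sigma^2\rangle\le0.\tag{9}$$

For the rest of the proof $m$ is real, $m'=(1+\eta)m$ with $|\eta|\le\eta_0\le\frac14$, and a prime denotes the value at $m'$. The weight $\sigma$ is always taken at $m$. We shall also use that, for Hermitian matrices $A$ and $\tilde A$ with eigenvalues $a$ and $\tilde a$,
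$$\|f(A)-f(\tilde A)\|_2^2=\sum_{a,\tilde a}|f(a)-f(\tilde a)|^2\,|\langle a|\tilde a\rangle|^2 .\tag{10}$$

*Step 2 (large $m$).* Choose $m_*$ so large that, for $m\ge m_*$, the matrices $\Sigma_j,s_j,\lambda_j$ have norm at most $\frac12$ at both frequencies. Put $\Delta_j=\Sigma_{j-1}-\hat s_j$. Then $B_\pm=-G^0_\pm\varepsilon\Delta_jG_\pm$, so $\|B_\pm\|_2$ is comparable to $\|\Delta_j\|_2$. By (7),
$$\Delta_{j+1}+\Sigma_j\Delta_js_j=s(A_j)-s(-A_{j+1}).$$
Thus $\langle\|\Delta_j\|_2^2\rangle$ is comparable to the mean square norm of the right side. Since $ds/da=-im^{-2}(1+O(1/m))$, formula (10) shows that this is comparable to $m^{-4}\langle\|A_j+A_{j+1}\|_2^2\rangle$, after increasing $m_*$ if necessary. The same holds at $m'$. Now (9) gives (6), and (8) at $m'$ gives (5).

*Step 3 (bounded variables).* Henceforth $m\le m_*$. Then $\rho\le C$ and $\lambda\ge c$, so that $\sigma$ is comparable to $\rho$, and $\sigma\ge cm$. The constants below do not depend on $\eta_0$ once it is small. Put
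$$v_j=(1-\Sigma_j)(1+\Sigma_j)^{-1},\qquad u=(1-s)(1+s)^{-1},\qquad z=Z/2 .$$
We have $\|v_j\|\le1$ throughout the right half plane, so the Schwarz lemma gives $\|v'_j-v_j\|\le2|\eta|$. The recursion (7) and its frozen version become
$$v_j+v_{j-1}=(1-v_j)\,z\,(1+v_{j-1}),\qquad u+\hat u=(1-u)\,z\,(1+\hat u).\tag{11}$$
Subtracting, we find that the deviations $d^-=v_{j-1}-\hat u_j$ and $d^+=v_j-u_j$ obey
$$d^+r^{-1}+r\,d^-=-d^+z\,d^-,\qquad r^{-1}=1+z(1+\hat u),\qquad r=1-(1-u)z .\tag{12}$$
The same equations hold with primes.

For an eigenvalue $a$ of $A$, write $m=\rho\cos\theta$ and $a=\rho\sin\theta$. Then
$$\rho'=q\rho,\qquad q=\big(1+(2\eta+\eta^2)\cos^2\theta\big)^{1/2},\qquad s'=\lambda(q\rho)\,\frac{(1+\eta)\cos\theta-i\sin\theta}{q}.\tag{13}$$
So $s'$, $u'$ and $z'(1+\hat u')/\rho$ are smooth functions of $(\rho,\theta,\eta)$ on the compact set $0\le\rho\le C$, $|\theta|\le\pi/2$, $|\eta|\le\eta_0$. At $\eta=0$ the last function equals $(\lambda+e^{-i\theta})^{-1}$, whose real part is at least $\lambda/4$. Hence, for small $\eta_0$,
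$$|r'|\le(1+c\rho)^{-1}.\tag{14}$$

Call a matrix *tame* if it commutes with $\sigma$ and has norm at most $C$. Thus $\varepsilon$ is tame, as are the bounded functions of $A_j$, among them $z/\sigma$, $z'/\sigma$ and $\sigma'/\sigma$. For bounded matrices $F$ with tame frozen values, write $\delta F=F-F^0$. Then
$$\|\delta(F_1F_2)\|_\sigma\le C(\|\delta F_1\|_\sigma+\|\delta F_2\|_\sigma),\qquad\|\delta(F^\dagger)\|_\sigma=\|\delta F\|_\sigma,\qquad\|\delta(F^{-1})\|_\sigma\le C\|\delta F\|_\sigma,\tag{15}$$
the last provided both inverses are bounded. To see this, write $\delta(F_1F_2)=\delta F_1\,F_2^0+F_1\,\delta F_2$ when the weight stands on the right, and $\delta(F_1F_2)=\delta F_1\,F_2+F_1^0\,\delta F_2$ when it stands on the left. The two forms of the resolvent identity do the same for inverses.

With $v=v_{j-1}$, one checks that
$$G_\pm=(1+v)(1\pm i\varepsilon v)^{-1}(1\pm i\varepsilon)^{-1}\varepsilon,\qquad 1+v=2G_+\varepsilon\,[1+(1-i\varepsilon)G_+\varepsilon]^{-1}.$$
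The inverse of the square bracket is $\frac12(1+i\varepsilon)(1+i\varepsilon v)$, which is bounded. Also, $(1\pm i\varepsilon v)^{-1}$ is bounded at $m$ because $\varepsilon v$ is Hermitian, and at $m'$ because $v'$ is close to $v$. The same is true of the frozen values. By (15), $\|d^-\|_\sigma\le C\|B_+\|_\sigma$ and $\|B'_\pm\|_\sigma\le C\|d'^-\|_\sigma$. Writing $N_j=\|d^-\|_\sigma$, we obtain from (9) and (8)
$$\langle N_j^2\rangle\le C|R(m)|,\qquad R(m')\le C\langle\|d'^-\|_\sigma^2\rangle .\tag{16}$$
Furthermore, (12) gives $\|d^+\|_\sigma\le C\|d^-\|_\sigma$ at both frequencies. It remains to prove that $\langle\|d'^-\|^2_\sigma\rangle\le C\langle N_j^2\rangle$.

*Step 4 (a trial solution).* The recursion contracts only at a rate of order $\rho$, which may be as small as $m$, so an estimate made one layer at a time would lose powers of $m$. We therefore build an approximation to $v_j'$ out of $v_j$, which has already averaged over many layers. Let
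$$\Psi(v)=v\,g(v^\dagger v),\qquad g(t)=\frac{2}{(1+\eta)(1-t)+\sqrt{(1+\eta)^2(1-t)^2+4t}} .$$
The function $g$ is analytic, and equal to $1+O(\eta)$, in a fixed complex neighborhood of $[0,1]$.

Consider the scalar function $e=u'-\Psi(u)$. It is smooth in $(\rho,\theta,\eta)$ and is $O(\eta)$. It vanishes on two parts of the boundary:

- At $\rho=0$, formula (13) gives $u=i\tan(\theta/2)$ and $u'=i\sin\theta/(q+(1+\eta)\cos\theta)=u\,g(|u|^2)$.
- At $\theta=\pm\pi/2$ we have $u'=u$, $|u|=1$ and $g(1)=1$.

Consequently $e$ is $\rho\cos\theta=m$ times a smooth function. On the other hand $s=\lambda(\rho)e^{-i\theta}$, so $(\rho,\theta)$ is a Lipschitz function of $s$, and hence of $u$. Regarding $e$ and $u$ as functions of the eigenvalue $a$, we conclude that
$$|e(a)-e(\tilde a)|\le Cm\,|u(a)-u(\tilde a)|.\tag{17}$$

Define the errors on entering and on leaving layer $j$ by
$$\xi_j^-=v'_{j-1}-\Psi(v_{j-1})-e(-A_j),\qquad\xi_j^+=v'_j-\Psi(v_j)-e(A_j),$$
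and put $M_j=\|\xi^-_j\|_\sigma$. Then $\|\xi^\pm\|\le C\eta_0$. We can also write $\xi^\pm=d'^\pm-\psi^\pm$, where $\psi^-=\Psi(v_{j-1})-\Psi(\hat u)$ and $\psi^+=\Psi(v_j)-\Psi(u)$. Cauchy's formula for $g$ and (15) give
$$\|\psi^\pm\|_\sigma\le CN_j,\qquad\text{and so}\qquad\|d'^\pm\|_\sigma+\|\xi^+\|_\sigma\le C(M_j+N_j).\tag{18}$$

By (12) at $m'$, the matrix $S=\xi^+r'^{-1}+r'\xi^-$ is
$$S=-d'^+z'd'^--\psi^+z'(1+\hat u')+(1-u')z'\psi^--(\psi^++\psi^-).\tag{19}$$
The crucial point is that the last term also contains a factor $z$, because $\Psi$ is odd. Indeed, for contractions $v,w$, with $k=v+w$ and a fixed contour around $[0,1]$,
$$\Psi(v)+\Psi(w)=k\,g(v^\dagger v)-w\oint\frac{g(t)\,dt}{2\pi i}\,(t-v^\dagger v)^{-1}(v^\dagger k-k^\dagger w)(t-w^\dagger w)^{-1}.$$
For both pairs $(v,w)=(v_j,v_{j-1})$ and $(u,\hat u)$, equation (11) gives $k=(1-v)z(1+w)$. Hence $\psi^++\psi^-$ is a sum and integral, of bounded total weight, of terms
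$$\delta(F_1z^\#F_2)=\delta F_1\,z^\#F_2^0+F_1^0z^\#\,\delta F_2+\delta F_1\,z^\#\,\delta F_2 .$$
Here $z^\#$ is $z$ or $z^\dagger$, and $\|\delta F_i\|_\sigma\le CN_j$ by (15).

Each of $z,z^\dagger,z'$ is $\sigma$ times a tame matrix. If $Q$ is tame and $\Xi$ is arbitrary, splitting $\sigma$ into two square roots gives
$$|{\rm Tr}\,\Xi^\dagger F\sigma Q|+|{\rm Tr}\,\Xi^\dagger Q\sigma F|\le C\|\Xi\|_\sigma\|F\|_\sigma,\qquad|{\rm Tr}\,\Xi^\dagger F_1\sigma QF_2|\le C\|\Xi\|\,\|F_1\|_\sigma\|F_2\|_\sigma .$$
Every term of (19) is of one of these types, so
$$|{\rm Tr}\,\Xi^\dagger S|\le C\|\Xi\|_\sigma N_j+C\|\Xi\|\,(M_j+N_j)^2 .\tag{20}$$

*Step 5 (summing over the layers).* Since $\xi^++r'\xi^-r'=Sr'$, we have
$$\|\xi^+\|_2^2-\|r'\xi^-r'\|_2^2={\rm Re}\,{\rm Tr}\,\Xi^\dagger S,\qquad\Xi=(\xi^+-r'\xi^-r')\,r'^\dagger .$$
Here $\|\Xi\|\le C\eta_0$, and $\|\Xi\|_\sigma\le C(M_j+N_j)$ by (18). In an eigenbasis of $A_j$, (14) shows that $\|r'\xi^-r'\|_2^2\le\|\xi^-\|_2^2-cM_j^2$. With (20), and for $\eta_0$ small enough, this yields
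$$\|\xi_j^+\|_2^2-\|\xi_j^-\|_2^2\le-cM_j^2+CN_j^2 .\tag{21}$$

In passing to the next layer the error changes by
$$\gamma_j=\xi^-_{j+1}-\xi_j^+=e(A_j)-e(-A_{j+1}).$$
Now $u(A_j)-u(-A_{j+1})=d^-_{j+1}-d^+_j$. So (10), (17) and $\sigma\ge cm$ give $\|\gamma_j\|_2\le Cm^{1/2}(N_j+N_{j+1})$, while $\|\xi^-_{j+1}\|_2\le Cm^{-1/2}M_{j+1}$. The powers of $m$ cancel:
$$\|\xi^-_{j+1}\|_2^2-\|\xi_j^+\|_2^2\le2\|\xi^-_{j+1}\|_2\|\gamma_j\|_2\le CM_{j+1}(N_j+N_{j+1}).\tag{22}$$
Add (21) and (22) and average over a period. The left side vanishes, so $\langle M_j^2\rangle\le C\langle N_j^2\rangle$. Together with (18) and (16), this proves (5). QED

**THEOREM 1 (Flux $\pi$ survives doping).** *Let $D\ge2$. There are $c,C>0$, depending only on $D$, such that for every $0<\beta<\infty$, every $\mu$ with $\beta|\mu|\le c$ and every field $\phi$,*
$$|\Gamma(\phi,\mu)-\Gamma(\phi,0)|\le C(\beta\mu)^2\,\Gamma(\phi,0),\tag{23}$$
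$$\Gamma(\phi,\mu)\ge\tfrac12\Gamma(\phi,0)\ge c\,\min(1,\beta^3)\,\kappa(\phi).\tag{24}$$
*In particular, a field is optimal if and only if it has flux $\pi$ in every plaquette.*

*Proof:* By (5), the function $C|R(m)|-R(m')$ is nonnegative and harmonic in the disc $|m'-m|<\eta_0m$. Its Fourier coefficients are therefore bounded by its value at the center, which is $(C+1)|R(m)|$. It takes equal values at $m\pm i\mu$, so the odd harmonics do not contribute there. Hence
$$|R(m+i\mu)-R(m)|\le C(\mu/m)^2|R(m)|\qquad\text{for }|\mu|\le\eta_0m/2 .\tag{25}$$
Let $m_k=(2k+1)\pi/\beta$. The product formula for $\cosh$ gives the loss of pressure of the chain $T$ relative to the chains $T^{(j)}$:
$$\Gamma_1(\mu)=\langle p(T^{(j)},\mu)\rangle-p(T,\mu)=-\frac2{\beta n}\sum_{k\ge0}R(m_k+i\mu).$$
Since $R(m_k)\le0$ and $m_k\ge\pi/\beta$, it follows from (25) that $\Gamma_1$ satisfies (23). Next, $\|A_j+A_{j+1}\|_2^2=4\sum(1+\cos\Phi)$, summed over the plaquettes joining the two layers. Also $\beta^{-1}\sum_{m_k\ge m_*}m_k^{-4}\ge c\min(1,\beta^3)$. By (6), $\Gamma_1(0)$ is at least $c\min(1,\beta^3)$ times the mean of $1+\cos\Phi$ over the plaquettes that contain the first direction. The constants do not depend on $n$, so we may let the layers grow to $\mathbb Z^{D-1}$. For $D=2$ each $T^{(j)}$ has flux $\pi$ everywhere, and $\Gamma=\Gamma_1$.

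For $D>2$, repeat the argument for each $T^{(j)}$ in the second direction, and so on. A step preserves the fluxes $\pi$ created earlier. On average over the choice of layer, it also preserves the mean of $1+\cos\Phi$ for each orientation not yet treated. After $D-1$ steps all fluxes are $\pi$, and $\Gamma$ is the sum of the averaged losses. Adding the bounds gives (23) and the second inequality in (24). The first follows by decreasing $c$. QED

To see that the condition $\beta|\mu|\le c$ has the right form, let $\mu_c(\beta)$ be the supremum of those $\mu_0$ for which flux $\pi$ is optimal throughout $|\mu|\le\mu_0$.

**THEOREM 2 (The threshold is proportional to the temperature).** *For $D=2$ there are $c,C>0$ such that $c\le\beta\mu_c(\beta)\le C$ for all $0<\beta<\infty$. As $\beta\to0$, $\beta\mu_c(\beta)\to{\rm arccosh}\,2=1.316\ldots$*

*Proof:* The lower bound is Theorem 1. We treat three ranges of temperature.

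*High temperature.* Let $w_k(\phi)=\tau T^k$. Odd moments vanish, $w_2=4$, and $w_4(\phi)-w_4(\pi)=8\kappa(\phi)$. A closed walk of $k$ steps has winding numbers $n_P$ about the plaquettes $P$, with $\sum|n_P|\le k^2$. If $\Phi_P=\pi+\delta_P$, then
$$1-\cos\sum n_P\delta_P\le k^2\sum|n_P|(1-\cos\delta_P).$$
Pairing each walk with its reverse and averaging over translations gives $|w_k(\phi)-w_k(\pi)|\le4^kk^4\kappa(\phi)$. Now $p=\mu/2+\beta^{-1}\tau F(\beta(T+\mu))$, where $F(x)=\log(2\cosh(x/2))$ is analytic for $|{\rm Im}\,x|<\pi$. Expanding about $\beta\mu$,
$$\Gamma(\phi,\mu)=-\beta^3\kappa(\phi)\big[\tfrac13F''''(\beta\mu)+O(\beta^2)\big],$$
uniformly in $\phi$ and $\mu$. Since $F''''(x)$ has the sign of $\cosh x-2$, the stated limit follows.

*Bounded $\beta$.* Compare flux $0$ with flux $\pi$. Because $0\le w_k(\pi)\le w_k(0)\le4^k$, the difference $d(t)=\tau e^{tT_0}-\tau e^{tT_\pi}$ satisfies $\frac23t^4\le d(t)\le11t^4e^{4t}$. If $\beta|\mu|\ge8\beta+6$, the fugacity series gives
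$$-\beta\,\Gamma(0,\mu)=\sum_{k\ge1}\frac{(-1)^{k+1}}ke^{-k\beta|\mu|}d(k\beta)\ge\beta^4e^{-\beta|\mu|}\Big[\tfrac23-11\sum_{k\ge2}k^3e^{-6(k-1)}\Big]>0 .$$
Thus $\beta\mu_c\le8\beta+6$.

*Low temperature.* It now suffices to find $\mu_0$ and $C_0$ such that flux $\pi$ is not optimal for $C_0/\beta\le\mu\le\mu_0$. We make rigorous a comparison, familiar in physics [2, 10], between a filled Landau level and a small Fermi sea. By symmetry of the spectrum,
$$0\le p-\tfrac12\big[\mu+\tau|T|+\tau(\mu-|T|)_+\big]\le\beta^{-1}\tau e^{-\beta\,||T|-\mu|}.\tag{26}$$
For flux $\pi$ the density of states of $|T|$ near zero is $E/2\pi+O(E^3)$. So $\tau(\mu-|T_\pi|)_+=\mu^3/12\pi+O(\mu^5)$, and the right side of (26) is at most $C\mu/\beta^2$ when $1/\beta\le\mu\le\mu_0$.

Let $T_b$ have uniform flux $\pi+b$, where $b=\pi/q$ with $q$ odd. This flux is $2\pi$ times a reduced fraction with denominator $q$. There are $q$ bands, each of weight $1/q$, and the middle one is symmetric about zero. By a theorem of Last [11], the spectrum at any such flux has Lebesgue measure less than $8e/q$. Hence
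$$\tau(\mu-|T_b|)_+\ge\mu b/\pi-O(b^2).\tag{27}$$

To estimate $\tau|T_b|$, write $T_b=T_1+T_2$ according to the direction of the bonds, and let $J=T_1T_2+T_2T_1$. Then $\|J\|\le4b$. Conjugation by $(-1)^{x_1}$ reverses $J$ and fixes $T_1^2+T_2^2$. The Golden–Thompson inequality therefore gives
$$k_b(t):=\tau e^{-tT_b^2}\le\cosh(4bt)\,\tau e^{-t(T_1^2+T_2^2)}=\cosh(4bt)\,k_0(t)\,\mathbb E\cos(4b\mathcal A).$$
Here $k_0(t)$, the value at flux $\pi$, is the return probability of a simple random walk with total jump rate 4, and $\mathcal A$ is the algebraic area of that walk, conditioned to return at time $t$. We have $k_0(t)\le C/t$ and $k_0(t)\sim1/4\pi t$.

For a uniformly chosen closed walk of $N$ steps, $\mathcal A/N$ converges in law to Lévy's distribution, whose characteristic function is $(\vartheta/4)/\sinh(\vartheta/4)$ [12]. In our case $N/4t\to1$ in probability. So as $b\to0$ with $y=4bt$ fixed,
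$$\limsup\ (k_b-k_0)/b\le\pi^{-1}(\coth y-1/y).$$
Moreover $k_b-k_0\le Cb\min(y,1)$. For $y\le1$ this follows from the bound on $k_b$ above, and for $y\ge1$ from the monotonicity of $k_b$. By the reverse Fatou lemma and the partial fraction series of $\coth$,
$$\tau|T_\pi|-\tau|T_b|=\frac1{2\sqrt\pi}\int_0^\infty\frac{k_b-k_0}{t^{3/2}}\,dt\le\Big(\frac{\sqrt2\,\zeta(3/2)}{\pi}+o(1)\Big)\frac{b^{3/2}}\pi\le1.2\,\frac{b^{3/2}}{\pi}\tag{28}$$
for small $b$.

Choose $q$ so that $b=\mu^2/3+O(\mu^4)$. Then (26)–(28) give
$$2\,[\,p(\pi+b,\mu)-p(\pi,\mu)\,]\ge\frac{\mu^3}\pi\Big[\frac13-\frac{1.2}{3\sqrt3}-\frac1{12}-o(1)\Big]-\frac{C\mu}{\beta^2},$$
where $o(1)\to0$ as $\mu\to0$. The three numbers in the bracket add up to more than $0.01$. The right side is therefore positive for small $\mu$ and large $\beta\mu$. QED

*Remarks:* (i). The last argument applies also at $\beta=\infty$, where it shows that flux $\pi$ is not optimal for any small $\mu\ne0$. Positive temperature is thus indispensable in Theorem 1 when $D=2$.

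(ii). Theorem 1 carries over to fixed density. The free energy at density $\nu$ is $\sup_\mu[\mu\nu-p(\phi,\mu)]$. Evaluating the bracket at the $\mu$ that gives density $\nu$ for flux $\pi$ shows that flux $\pi$ is the unique minimizer whenever this $\mu$ satisfies $\beta|\mu|\le c$. For $D=2$ a fraction at least $c\min(1,\beta^{-2})$ of the states of $T_\pi$ have $|E|\le1/\beta$. The theorem therefore covers all densities with $|\nu-\frac12|\le c\min(1,\beta^{-2})$.

(iii). A uniform Zeeman energy $\pm h$ gives the two spin species chemical potentials $\mu\pm h$. Flux $\pi$ is then optimal for both if $\beta(|\mu|+|h|)\le c$, even when they are allowed different fields.

(iv). Periodicity of the competing field is only a convenience. Any phases in a cube of side $L$ can be repeated periodically, which changes the pressure by $O(1/L)$. Hence no field, periodic or not, does better than flux $\pi$ in the thermodynamic limit. No exact statement for a finite torus is claimed.

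*Extensions:* The lemma uses nothing about the layers except (3). They may be copies of any finite bipartite graph with arbitrary hopping strengths, joined by bonds of unit strength. For $\beta|\mu|\le c$, an optimal field on such a cylinder has flux $\pi$ in every square joining two layers, and $c$ depends only on $\max_x\sum_y|t_{xy}|$. The phases may also be replaced by matrices in $U(N)$ or $SU(2)$. The optimal product around each plaquette of $\mathbb Z^D$ is then $-1$.

In other respects [1] remains more general. The proof here rests on determinants and does not allow a Hubbard interaction, and it does not cover the hexagonal lattice. It also gives no numerical value for $c$. By Theorem 2, the constant in the condition $\beta|\mu|\le c$ cannot exceed ${\rm arccosh}\,2$ for $D=2$. Whether that value works at all temperatures is open.

**REFERENCES**

[1] E.H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).

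[2] Y. Hasegawa, P. Lederer, T.M. Rice and P.B. Wiegmann, Phys. Rev. Lett. **63**, 907 (1989).

[3] N. Macris and B. Nachtergaele, J. Stat. Phys. **85**, 745 (1996).

[4] D. Brydges, J. Fröhlich and E. Seiler, Ann. Phys. (NY) **121**, 227 (1979).

[5] E.H. Lieb and M. Loss, Duke Math. J. **71**, 337 (1993).

[6] L. Goller and M. Porta, *Stability of the $\pi$-flux phase for $\mathbb Z_2$ lattice gauge theory coupled to fermionic matter*, arXiv:2501.10065.

[7] Q. Zhang, *Lieb's optimal flux problem at quarter filling on the square lattice*, arXiv:2612.30156.

[8] F. Nakano, *The flux phase problem on the ring*, arXiv:math-ph/0006022.

[9] S. Kotani and B. Simon, Commun. Math. Phys. **119**, 403 (1988).

[10] Y. Ran, W.-H. Ko, P.A. Lee and X.-G. Wen, Phys. Rev. Lett. **102**, 047205 (2009).

[11] Y. Last, Commun. Math. Phys. **164**, 421 (1994).

[12] J.A. Mingo and A. Nica, J. Combin. Theory Ser. A **84**, 55 (1998). See also J. Bellissard, C.J. Camacho, A. Barelli and F. Claro, J. Phys. A **30**, L707 (1997).
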